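\documentclass[prd,twocolumn]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{On the exclusion of a static spherically symmetric metric as the origin of the Pioneer Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A static spherically symmetric metric contains two free functions, and Siutsou and Tomilchik used the second one to hide the Pioneer Anomaly from circular orbits. We treat arbitrary orbits exactly. The Doppler drifts of any three freely falling bodies on one sphere obey a linear relation that does not contain the metric. Since Pioneer 10 and 11 have different angular momenta, they fix the anomaly of every planet whose distance they both passed. With the published fits, Uranus and Neptune would have anomalies about 30 and 14 times larger than allowed, whatever the spatial geometry. We also show that ranges, periods and precessions of non-crossing planets cannot give such an exclusion, that two crossing Keplerian orbits give it even without ranging, and that in GR any metric hiding a sunward anomaly violates the null energy condition.
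\end{abstract}

\maketitle

\section{Introduction}

Doppler tracking of Pioneer 10 and 11 between 20 and 70 a.u.\ revealed an unmodelled sunward acceleration $a_P=(8.74\pm1.33)\cdot10^{-10}$ m/s$^2$ \cite{A98,A02}. Data recovered later favour a slow decay of the effect \cite{T11}, and thermal models of the spacecraft account for it within their errors \cite{RL,T12,MT}. This explanation is now generally accepted. It leaves open a question about gravity itself: can a metric act in this way on the probes and leave the planets alone?

If only the Newtonian potential is changed, the answer is known to be negative. The extra force conflicts with the motion of the outer planets \cite{IG,S08} and of trans-Neptunian objects \cite{WDP} (see the review \cite{FM}). Tangen \cite{Tangen} argued that the same holds in every metric theory, but his derivation drops the perturbation of the spatial metric. Jaekel and Reynaud \cite{JR} objected on exactly this ground. Particular spatial perturbations and velocity-dependent forces have been constrained \cite{I06,S10,Hees}, each with a prescribed functional form.

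The closest work to ours is that of Siutsou and Tomilchik \cite{ST}. They constructed, to first order, a metric in which radial probes show the anomaly while all circular orbits obey Kepler's third law. They found that its source in GR has negative energy density, and concluded that a metric origin of the anomaly cannot be ruled out. We know of no later argument that excludes it with both metric functions left arbitrary.

The aim of this paper is to give such an argument. In section \ref{sec:gen} we extend the method of \cite{ST} from radial and circular motions to all free motions, without approximations or field equations, and determine which orbital data can hide an anomaly. In section \ref{sec:pio} we apply the result to the two Pioneers, Uranus and Neptune, and then find what any hiding metric requires of its source in GR. Section \ref{sec:con} states the conclusions and their limits.

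\section{Space-time determination from arbitrary free motions}
\label{sec:gen}

\subsection{Metric choice and notation}

We set $c=G=1$ and use the light coordinates of \cite{ST}, in which any static spherically symmetric interval reads
\begin{equation}\label{metric}
ds^2=A(r)(dt^2-dr^2)-R^2(r)\,d\Omega^2 .
\end{equation}
Here $A$ and $R$ are smooth and positive. Differences of $r$ are radial light times, so $r$ is the distance measured by radar. Primes and dots denote derivatives in $r$ and $t$. We introduce
\begin{equation}\label{defs}
g=\frac{A'}{2A},\quad W=\frac{RR'}{A},\quad H=\frac{R'}{R}-g,\quad B=\frac{A}{R^2},
\end{equation}
so that $B'=-2HB$ and $g+H=WB$.

The Schwarzschild field of the solar mass $M$ is marked by the index $s$. It has $R_s'=A_s=1-2M/R_s$, whence
\begin{equation}
g_s=\frac{M}{R_s^2},\qquad W_s=R_s,\qquad H_s=\frac{R_s-3M}{R_s^2}.
\end{equation}
As in \cite{ST}, the metric is the Schwarzschild one in a region $r\le r_0$ that contains the Earth. For $r>r_0$ it is arbitrary. The symbols $\delta g$, $\delta W$, $\delta H$ denote differences from the Schwarzschild values at equal $r$. In this section they need not be small.

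\subsection{Non-radial motion and its Doppler drift}

A test body moves in a plane, where its longitude is $\varphi$. It conserves $E=A\,dt/ds$ and $L=R^2d\varphi/ds$. With $b=L/E$ the normalization of the 4-velocity gives
\begin{equation}\label{first}
\dot\varphi=bB,\qquad \dot r^2=1-\frac{A}{E^2}-b^2B .
\end{equation}
Differentiating, we have $\ddot r=-gA/E^2+Hb^2B$. This holds also where $\dot r=0$, because the geodesic equation is continuous in the velocity. We substitute $A/E^2=1-\dot r^2-b^2B$ and $b^2B=\dot\varphi^2/B$. Both constants of motion disappear:
\begin{equation}\label{second}
\ddot r=-g\,(1-\dot r^2)+W\dot\varphi^2,\qquad \ddot\varphi=-2H\dot r\dot\varphi .
\end{equation}

A radial signal returned by the body to a static observer has the frequency ratio $\nu_r/\nu_e=(1-\dot r)/(1+\dot r)$. So the Doppler drift is
\begin{equation}\label{drift}
\begin{gathered}
y\equiv\frac12\frac{d}{dt}\ln\frac{\nu_r}{\nu_e}=-\frac{\ddot r}{1-\dot r^2}=g-W\chi,\\
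\chi\equiv\frac{\dot\varphi^2}{1-\dot r^2}.
\end{gathered}
\end{equation}
The anomaly of a body is what remains of its accelerations after the Schwarzschild terms are subtracted. Its sunward and transverse parts are
\begin{align}
\varepsilon&\equiv y-(g_s-W_s\chi)=\delta g-\chi\,\delta W,\label{eps}\\
f&\equiv R_s(\ddot\varphi+2H_s\dot r\dot\varphi)=-2R_s\dot r\dot\varphi\,\delta H.\label{f}
\end{align}

A strictly radial probe has $\varepsilon=\delta g$. A circular orbit has $y=0$, so its angular velocity is given by $\omega^2=g/W$. The requirement $\omega=\omega_s$ imposed in \cite{ST} is therefore $\delta g=\omega_s^2\delta W$. Under this requirement every other body has
\begin{equation}\label{hidden}
\varepsilon=\delta g\left(1-\frac{\chi}{\omega_s^2}\right).
\end{equation}
Thus \emph{an anomaly hidden from a circular orbit changes sign for bodies that turn around the Sun faster than that orbit}, that is, for $\chi>\omega_s^2$.

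\subsection{Three bodies on one sphere}

Let two bodies with $\chi_1\ne\chi_2$ visit the same sphere $r$, at any times and in any directions. Their two equations (\ref{eps}) give
\begin{equation}\label{solve}
\delta g=\frac{\chi_2\varepsilon_1-\chi_1\varepsilon_2}{\chi_2-\chi_1},\qquad
\delta W=\frac{\varepsilon_1-\varepsilon_2}{\chi_2-\chi_1}.
\end{equation}
For any third body on this sphere it follows that
\begin{equation}\label{three}
\varepsilon_3=(1-\lambda)\,\varepsilon_1+\lambda\,\varepsilon_2,\qquad
\lambda=\frac{\chi_3-\chi_1}{\chi_2-\chi_1}.
\end{equation}
Only observed quantities enter here. So \emph{in every metric (\ref{metric}) the anomalies of two bodies determine the anomaly of all others at the same distance}. That finitely many geodesics through a point fix the connection terms of their equation by linear algebra is a known general fact \cite{Matveev}. The symmetry reduces the number to two and removes the need for the bodies to meet.

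The weight $\lambda$ is practically independent of $r$. From (\ref{first}) one finds $\chi=BL^2/(R^2+L^2)$, and hence
\begin{equation}\label{lambda}
\lambda=\frac{L_3^2-L_1^2}{L_2^2-L_1^2}\cdot\frac{R^2+L_2^2}{R^2+L_3^2}.
\end{equation}
In the outer Solar system the last factor differs from unity by about $10^{-9}$ or less.

If the two bodies cross a whole shell, the metric in it follows from (\ref{solve}) by quadratures:
\begin{equation}\label{recover}
\begin{gathered}
A=A(r_1)\exp\Bigl(2\int_{r_1}^r g\,dr\Bigr),\\
R^2=R^2(r_1)+2\int_{r_1}^r AW\,dr .
\end{gathered}
\end{equation}
The ratio $R^2/A=W/(g+H)$ at $r_1$ is fixed by the transverse equation of a non-radial body. Only a constant factor of the metric remains free, and it does not affect geodesics. Conversely, (\ref{recover}) defines a metric for any $g$ and $W$ as long as $R^2>0$. Therefore (\ref{three}) is the only relation that the radial anomalies on one sphere must satisfy.

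\subsection{Orbits that do not cross}
\label{sec:flex}

We now show that the usual planetary tests cannot replace (\ref{three}). Prescribe $A(r)$, that is, any anomaly $\delta g$ of radial probes. Take finitely many bound Schwarzschild orbits with constants $E_j$ and $b_j\neq0$. Let their radial ranges $I_j$ be disjoint and lie beyond $r_0$. Let $\langle\cdot\rangle_j$ be the time average over a radial period of the $j$-th orbit.

Define $\tilde E_j$, and $B$ in a neighbourhood of $I_j$, by
\begin{equation}\label{flex}
\frac{\langle A\rangle_j}{\tilde E_j^2}=\frac{\langle A_s\rangle_j}{E_j^2},\qquad
B=B_s+\frac1{b_j^2}\left(\frac{A_s}{E_j^2}-\frac{A}{\tilde E_j^2}\right).
\end{equation}
We must check that $B>0$. Let $w_j$ be the width of $I_j$. The oscillation of $\ln(A/A_s)$ on $I_j$ is at most $d_j=2w_j\max|\delta g|$. The ratio $\langle A\rangle_j/\langle A_s\rangle_j$ is a weighted mean of $A/A_s$, and $A_s/E_j^2\le1$ by (\ref{first}). So the bracket in (\ref{flex}) does not exceed $\exp d_j-1$ in modulus, and it suffices that
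\begin{equation}\label{small}
\exp d_j-1<\min_{I_j}b_j^2B_s .
\end{equation}
The right side is the least squared transverse velocity on the orbit. For $\delta g=a_P$, Uranus and Neptune satisfy (\ref{small}) with a margin of about $10^5$. We extend $B$ to a smooth positive function equal to $B_s$ for $r\le r_0$, and put $R=\sqrt{A/B}$.

Consider the geodesic of this metric with constants $\tilde E_j$ and $b_j$. By (\ref{flex}) its $\dot r^2$ in (\ref{first}) is the same function of $r$ as for the Schwarzschild orbit, so $r(t)$ is unchanged. Its angular velocity changes by $b_j(B-B_s)$, and this has zero time average by the choice of $\tilde E_j$. The change of longitude is therefore periodic.

Thus \emph{any radial anomaly obeying (\ref{small}) is compatible with exactly unperturbed ranges, periods and perihelion precessions of finitely many non-crossing planets, whatever their eccentricities}. This carries the existence result of \cite{ST} over to eccentric orbits. It also shows that no accuracy in these planetary data can exclude an anomaly of a radial probe.

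\subsection{Crossing orbits observed without ranging}
\label{sec:rigid}

Two crossing orbits with $\chi_1\ne\chi_2$ and $\varepsilon_1=\varepsilon_2=0$ force $\delta g=\delta W=0$ by (\ref{solve}). Most distant objects, however, are observed only by astrometry, which gives a parallax in place of $r$. We show that the conclusion survives.

A light ray obeys (\ref{first}) with $1/E=0$. A nearly radial ray between the Earth's sphere $r_\oplus$ and the sphere $r$ sweeps the angle $b\int B\,dr+O(b^3)$, and $b$ is known from its direction of arrival. So the parallax measures
\begin{equation}
u(r)=\frac1{R_s(r_\oplus)}-\int_{r_\oplus}^rB\,dr
\end{equation}
(a similar integral enters the annual Doppler term in \cite{JR}). In the Schwarzschild field $u=1/R_s$. In the rest of this subsection all functions are taken at equal $u$, with $A_s=1-2Mu$ and $B_s=u^2A_s$. From (\ref{first}) and $du=-B\,dr$,
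\begin{equation}\label{binet}
\left(\frac{du}{d\varphi}\right)^2=\frac1{b^2}-\frac{A}{L^2}-B .
\end{equation}

Suppose that two non-radial arcs cover a common open interval of $u$. Suppose that their $u(t)$ and $\varphi(t)$ coincide with those of Schwarzschild geodesics with constants $b_i$, $L_i$, where $L_1^2\ne L_2^2$. Let $\tilde b_i$, $\tilde L_i$ be their true constants. Equality of $\dot\varphi$ gives $B=\gamma B_s$ with a constant $\gamma=b_i/\tilde b_i$. Equality of the right sides of (\ref{binet}) then gives
\begin{equation}
A=\tilde L_i^2\left[\frac{\gamma^2-1}{b_i^2}+(1-\gamma)B_s+\frac{A_s}{L_i^2}\right],\quad i=1,2 .
\end{equation}
The functions $1$, $A_s$, $B_s$ are linearly independent. Comparing the coefficients of $A_s$, we see that $\alpha=\tilde L_i^2/L_i^2$ is the same for both bodies. The coefficients of $B_s$ give $\alpha(1-\gamma)(L_1^2-L_2^2)=0$, so $\gamma=1$.

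Hence $B=B_s$ and $A=\alpha A_s$, and $r$ differs from its Schwarzschild value by a constant. So \emph{two crossing Keplerian arcs with different angular momenta force the metric in their common shell to be the Schwarzschild one, up to a constant factor and a shift of $r$}. Neither of these produces a Doppler anomaly.

\section{The Pioneer Anomaly and its possible source in GR}
\label{sec:pio}

\subsection{The Pioneer trajectories are not radial}

In the coefficients of the small anomalies we may now use the weak-field values $g_s=M/r^2$, $W_s=r$, $H_s=1/r$. Then $\chi=Mp/r^4$ and $\chi/\omega_s^2=p/r$, where $p=L^2/M$ is the semi-latus rectum of the orbit.

Nieto and Anderson \cite{NA} list the perihelia $q=5.062$ and $9.347$ a.u.\ and the asymptotic speeds $v_\infty=11.322$ and $10.450$ km/s of the two escape hyperbolas. With $p=q(2+qv_\infty^2/M)$ this gives
\begin{equation}\label{p}
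p_{10}=13.83\ \text{a.u.},\qquad p_{11}=29.45\ \text{a.u.}
\end{equation}
The departure from radial motion was estimated in \cite{ST} by the ratio of the semi-major axis to $r$. By (\ref{hidden}) the relevant parameter is $p/r$, and it is not small. At 30 a.u.\ Pioneer 11 had almost the angular velocity of Neptune.

For the anomalies we use the fits of Turyshev et al.\ \cite{T11}, whose two data arcs overlap from 18 to 32 a.u. In units of $10^{-10}$ m/s$^2$, with $T$ in years since the start of 1972, they are
\begin{equation}\label{fits}
\varepsilon_{10}=11.06-0.17\,T,\qquad \varepsilon_{11}=11.65-0.18\,T .
\end{equation}
The fitted transverse accelerations in the same units are
\begin{equation}\label{ffits}
|f_{10}|\le0.43,\qquad |f_{11}|\le1.3 .
\end{equation}
The formal errors are much smaller than the systematic error $1.33$ of \cite{A02}, which we assign to (\ref{fits}).

We take the fitted $r(t)$ and $\varphi(t)$ as measured, with planetary perturbations and known forces removed. The increments of $r$ are the Doppler observable itself, and the zero point of $r$ is treated in subsection \ref{sec:zero}. The direction is measured through the annual Doppler modulation. To change $\varepsilon_{11}$ by $a_P$ at 30 a.u., the angular velocity would have to be wrong by the fraction $a_P/(2r\dot\varphi^2)\simeq7\cdot10^{-5}$. Within a year this would build up an annual signal of about 7 cm/s, while the rms residuals of \cite{T11} are below 0.4 mm/s.

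For any metric with Keplerian circular orbits, (\ref{hidden}) predicts
\begin{equation}
\frac{\varepsilon_{11}}{\varepsilon_{10}}=\frac{r-p_{11}}{r-p_{10}} .
\end{equation}
This equals $-1.9$ at 19.2 a.u.\ and $0.04$ at 30.1 a.u. The fits give $0.9$ at both distances. The early local estimates listed in \cite{NA} agree with the fits: $\varepsilon_{10}=8.68\pm0.50$ at 26.4 a.u.\ and $\varepsilon_{11}=8.56\pm0.15$ at 26.6 a.u., where opposite signs are predicted. So \emph{the metric of \cite{ST}, and every other metric with Keplerian circular orbits at these distances, fails to reproduce the Pioneer data themselves}.

\subsection{The anomaly required of Uranus and Neptune}

We now drop all assumptions about circular orbits. By (\ref{three}) and (\ref{lambda}), a planet has the anomaly $(1-\lambda)\varepsilon_{10}+\lambda\varepsilon_{11}$ with $\lambda=(p-p_{10})/(p_{11}-p_{10})$. For Uranus $p=19.15$ a.u.\ and for Neptune $p=30.07$ a.u., so
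\begin{equation}\label{UN}
\begin{aligned}
\varepsilon_U&=0.66\,\varepsilon_{10}+0.34\,\varepsilon_{11},\\
\varepsilon_N&=-0.04\,\varepsilon_{10}+1.04\,\varepsilon_{11}.
\end{aligned}
\end{equation}
Neither relation amplifies the errors appreciably. The resulting values are given in table \ref{tab}.

\begin{table}
\caption{\label{tab}The anomaly that any metric (\ref{metric}) reproducing both Pioneer records imposes on the planets. Accelerations are in $10^{-10}$ m/s$^2$. The crossing epochs are obtained from the distances and dates in \cite{NA}.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Uranus & Neptune\\
\hline
mean distance, a.u. & 19.19 & 30.07\\
eccentricity $e$ & 0.047 & 0.009\\
$g_s$ & $1.61\cdot10^{5}$ & $6.56\cdot10^{4}$\\
Pioneer 10 crossing & 1979.5 & 1983.4\\
Pioneer 11 crossing & 1985.7 & 1990.1\\
$\varepsilon_{10}$ & 9.8 & 9.1\\
$\varepsilon_{11}$ & 9.2 & 8.4\\
required anomaly & 9.6 & 8.4\\
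largest allowed anomaly & 0.3 & 0.6\\
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to connect $\varepsilon$ with planetary observations without assuming flat space. Over a radial period $\langle\ddot r\rangle=0$, so in any of our metrics
\begin{equation}\label{mean}
\langle\varepsilon\rangle=\langle r\dot\varphi^2-M/r^2\rangle .
\end{equation}
Anderson et al.\ \cite{A95} fitted the optical data and the Voyager 2 range to each planet with a separate effective solar mass $M(1+\mu)$. They limit the excess to about $1/6$ of the Earth's mass for Uranus and one Earth mass for Neptune. We triple these limits and take $|\mu_U|\le1.5\cdot10^{-6}$ and $|\mu_N|\le9\cdot10^{-6}$.

The fitted Keplerian distance $r_K(t)$ reproduces the observed longitude through $r_K^2\dot\varphi=\text{const}$. It equals the radar distance $r_V$ at the flyby. The second equation (\ref{second}) then gives
\begin{equation}
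\ln\frac{r_K}{r}=\int_{r_V}^r\delta H\,dr .
\end{equation}
With $r_K$ in place of $r$, the right side of (\ref{mean}) equals $\mu\langle M/r_K^2\rangle$. A relative change of $r$ changes it by $3g_s$ times that amount, and $\langle|r-r_V|\rangle\le er$, both to leading order in the eccentricity $e$. To this order, therefore,
\begin{equation}\label{planet}
|\langle\varepsilon\rangle-\mu g_s|\le3e\,g_s\,r\max|\delta H| .
\end{equation}

The function $\delta H$ is measured by the probes through (\ref{f}). For Pioneer 11 the product $2r\dot r\dot\varphi$ equals 193 and 127 km$^2$/s$^2$ at the two planets. With (\ref{ffits}) this gives $r|\delta H|<2\cdot10^{-6}$ and $5\cdot10^{-6}$. So the right side of (\ref{planet}) is below $5\cdot10^{-12}$ m/s$^2$ in both cases, and we obtain
\begin{equation}\label{allowed}
\begin{aligned}
|\langle\varepsilon_U\rangle|&\lesssim3\cdot10^{-11}\ \text{m/s}^2,\\
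|\langle\varepsilon_N\rangle|&\lesssim6\cdot10^{-11}\ \text{m/s}^2 .
\end{aligned}
\end{equation}
The required values are about 30 and 14 times larger. Thus \emph{no static spherically symmetric metric reproduces the reported anomalies of both Pioneers together with the observed motion of Uranus or of Neptune}.

The same relations bound a metric contribution accompanying the thermal recoil, provided its transverse part obeys (\ref{ffits}). Averaged over the two planetary shells, its combinations (\ref{UN}) are at most about 3\% and 7\% of $a_P$. No thermal model enters these numbers.

\subsection{Unknown zero point of the Pioneer range}
\label{sec:zero}

The Pioneers had no ranging capability. In a deformed geometry the fitted distance of a probe might therefore be $r+\Delta_i$, with an unknown constant $\Delta_i$. To first order in $\Delta_i$, the fitted anomalies are then
\begin{align}
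\hat\varepsilon_i&=\varepsilon_i+g_s\Bigl(2+\frac{p_i}{r}\Bigr)\frac{\Delta_i}{r},\label{ehat}\\
\hat f_i&=-2(r\dot r\dot\varphi)_i\Bigl(\delta H+\frac{\Delta_i}{r^2}\Bigr).\label{fhat}
\end{align}
We check that these two extra parameters do not remove the contradiction.

In the combinations (\ref{UN}) the last term of (\ref{ehat}) contributes $3g_s\Delta_U/r$ and $3g_s\Delta_N/r$, where
\begin{equation}
\begin{aligned}
\Delta_U&=0.60\,\Delta_{10}+0.40\,\Delta_{11},\\
\Delta_N&=-0.03\,\Delta_{10}+1.03\,\Delta_{11}.
\end{aligned}
\end{equation}
To absorb the required anomalies of table \ref{tab} one needs
\begin{equation}\label{offsets}
\begin{aligned}
\Delta_U&=(5.7\pm1.3)\cdot10^4\ \text{km},\\
\Delta_N&=(19\pm5)\cdot10^4\ \text{km}.
\end{aligned}
\end{equation}
Each error is the linear sum of three terms: the systematic error of (\ref{fits}), the limit on $\mu$, and the right side of (\ref{planet}) with $\delta H$ now taken from (\ref{fhat}). In units of $10^4$ km they are $0.8$, $0.15$, $0.35$ for Uranus and $3.3$, $1.4$, $0.3$ for Neptune. Since $\Delta_N-\Delta_U=0.63(\Delta_{11}-\Delta_{10})$, the offsets must differ by more than $10^5$ km.

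But $\delta H$ cancels between the two equations (\ref{fhat}), so this difference is measured independently of the metric:
\begin{equation}
\Delta_{11}-\Delta_{10}=\frac{r^2}{2}\left[\frac{\hat f_{10}}{(r\dot r\dot\varphi)_{10}}-\frac{\hat f_{11}}{(r\dot r\dot\varphi)_{11}}\right].
\end{equation}
We evaluate it at 30 a.u., the less favourable of the two distances, where $2r\dot r\dot\varphi=97$ and $127$ km$^2$/s$^2$. Then (\ref{ffits}) gives $|\Delta_{11}-\Delta_{10}|\lesssim3\cdot10^4$ km. So \emph{the exclusion by the two planets together does not depend on the absolute distances of the Pioneers}.

\subsection{Matter required in General Relativity}

The negative energy density in \cite{ST} was found for one perturbation. Energy conditions have also been related to the periapsis shift of quasi-circular orbits \cite{Harada}. Here we obtain an exact inequality for all metrics (\ref{metric}) and all orbits.

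Radial light rays have the affine parameter $d\ell=A\,dr$ and no shear. Their focusing equation \cite{HE} is $d^2R/d\ell^2=-4\pi R\,(\varrho+P)/A$, where $\varrho$ is the energy density and $P$ the radial pressure. Since $dR/d\ell=1$ at $r_0$, it integrates to
\begin{equation}\label{focus}
\frac{R'}{A}=1-N(r),\qquad N=4\pi\int_{r_0}^r(\varrho+P)R\,dr .
\end{equation}
Let $n\ge0$ be the maximum of $-N$ on $[r_0,r]$. The null energy condition $\varrho+P\ge0$ implies $n=0$. On this interval $R'\le(1+n)A$, so
\begin{equation}
R\le(1+n)\Lambda,\qquad \Lambda=R(r_0)+\int_{r_0}^rA\,dr .
\end{equation}
Multiplying by the bound on $R'/A$ we get
\begin{equation}\label{Wbound}
W\le(1+n)^2\Lambda ,
\end{equation}
with equality when $\varrho+P\equiv0$.

Let $\delta g\le a_m$ on $[r_0,r]$, with $a_m\ge0$. Then $A\le A_s\exp[2a_m(r-r_0)]$. Using $A_s<1$ and $W_s=R(r_0)+\int A_s\,dr$, we find
\begin{equation}
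\Lambda-W_s\le D\equiv\int_0^{r-r_0}[\exp(2a_mx)-1]\,dx .
\end{equation}
Here $D\simeq a_m(r-r_0)^2$, which is only about 10 m even for $a_m=10a_P$ and $r-r_0=70$ a.u.

For $n=0$ we have $\delta W\le D$. By (\ref{eps}), any two bodies on one sphere then obey
\begin{equation}\label{mono}
\varepsilon_2\ge\varepsilon_1-\chi_2D\qquad\text{if }\chi_2\ge\chi_1 .
\end{equation}
For the bodies considered above $\chi D\lesssim10^{-16}$ m/s$^2$. So \emph{under the null energy condition every body feels at least the sunward anomaly of any body with smaller angular momentum}. This needs only one probe, and so it covers the whole path of Pioneer 10, including the part beyond 32 a.u.

Conversely, a Keplerian circular orbit has $W=W_s(1+\delta g/g_s)$, and (\ref{Wbound}) demands
\begin{equation}
(1+n)^2\ge\frac{1+\delta g/g_s}{1+D/W_s}.
\end{equation}
For $\delta g=a_P$ at Neptune this is $n\ge6.6\cdot10^{-5}$. If $R\ge R(r_0)$ throughout, (\ref{focus}) shows that the negative part of $\varrho+P$, integrated with $4\pi R^2dr$, has magnitude at least $nR(r_0)$. For $r_0=10$ a.u.\ this exceeds $6\cdot10^4$ solar masses. Dark energy with $\varrho>0$ and $w\ge-1$ has $\varrho+P\ge0$, so it cannot serve as the source.

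\section{Conclusions}
\label{sec:con}

In a static spherically symmetric space-time the Doppler drift of a free body is a linear function of one kinematic quantity, essentially its squared angular velocity. The two metric functions supply the intercept and the slope. One radial probe fixes only the intercept. This is why the construction of \cite{ST} is possible, and why it extends to eccentric planets with unchanged ranges, periods and precessions.

The two Pioneers fix the slope as well. Their anomalies are nearly equal although their squared angular momenta differ by a factor of two, so the planets must share the anomaly. Uranus and Neptune do not. The negative conclusion of \cite{Tangen} therefore holds with the spatial metric left arbitrary, and the possibility kept open in \cite{JR,ST} is closed. In GR, hiding a sunward anomaly from even one circular orbit requires a violation of the null energy condition.

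The relations of section \ref{sec:gen} and the inequalities (\ref{Wbound}) and (\ref{mono}) are exact. The numerical limits are first-order estimates from published fits, and we have made no new fit to the observations. They test the anomaly as reported, a smooth function along each trajectory, in the shells swept by Uranus and Neptune. They do not exclude a metric that imitates it only outside these shells. By subsection \ref{sec:rigid}, astrometry of crossing Centaur and trans-Neptunian orbits can test that case with no assumption on the form of the metric functions. Time-dependent and non-spherical metrics are not covered.

\end{document}
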